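\documentclass[11pt,letterpaper]{amsart}

\title[Plateau's problem for solitons]{Plateau's problem for solitons\\ of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q05, 53E10, 53A10}
\keywords{mean curvature flow, soliton solutions, Plateau's problem, area-minimising currents, fixed point index}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmE}{Theorem 5.1}
\newtheorem*{thmH}{Theorem 3.4}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\renewcommand{\H}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
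\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\X$ be a vector field on a Riemannian manifold, not assumed to be a gradient. We show that the solutions of the soliton equation $\H=\X^\perp$ are the cross-sections of the minimal cylinders of a metric in one more dimension, and we solve Plateau's problem for this non-variational equation. In a compact $\X$-mean convex domain, either there is a closed solution, or every null-homologous submanifold of codimension two bounds an embedded solution, as regular as an area-minimising hypersurface. In any codimension, and in the presence of a suitable convex function, every rectifiable Jordan curve bounds a solution of disc type. In particular, both problems are solvable for all rotating, screw-motion and expanding solitons in euclidean space.
\end{abstract}

\maketitle

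\section{Introduction}

A family of submanifolds of a Riemannian manifold $(M,g)$ solves the mean curvature flow if its normal velocity equals its mean curvature vector $\H$, the trace of the second fundamental form. Let $\X$ be a Killing field with flow $\varphi_t$. The family $\varphi_t(\Sigma)$ is a solution precisely when
\begin{equation}\label{soli}
\H=\X^\perp
\end{equation}
on $\Sigma$, and $\Sigma$ is then called a soliton. In euclidean space the same equation, with $\X$ the generator of a group of similarities, also describes the expanding and shrinking solutions. Following Hungerb\"uhler and Mettler \cite{HM}, whose $\H$ has the opposite sign, we admit all vector fields.

\begin{definition}
A submanifold satisfying \eqref{soli} for a vector field $\X$ is an \textit{$\X$-pseudosoliton}.
\end{definition}

If $\X=\nabla f$, pseudosolitons are the critical points of $\int e^f$. They are minimal for a conformal metric, and they also correspond to minimal submanifolds of a warped product \cite{Sm}. Solutions with prescribed boundary can then be sought with the methods of Douglas \cite{Do}, Rad\'o \cite{Ra} and Federer--Fleming \cite{FF}. The simplest field which is not a gradient is a rotation. It was shown in \cite{HM} that for such fields the correspondence breaks down: for hypersurfaces of dimension at least two, the Monge--Amp\`ere system of \eqref{soli} is equivalent to a minimal hypersurface system, or even locally to an Euler--Lagrange system, only if $\X$ is a gradient. There is thus no functional to minimise, and one may ask whether the existence theory of minimal surfaces survives.

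The boundary value problem for rotating solitons was taken up in \cite{HS}, where a local existence theorem is proved, and this was extended to all Killing fields in \cite{HR}. The closest global result is due to Eichmair \cite{Ei}. He solves Plateau's problem for marginally outer trapped hypersurfaces, by a method which applies to other non-variational equations, when the prescribed boundary lies on the boundary of a mean convex domain and separates it. Related barrier results come from the $\X$-mean convex flows of Hershkovits and White \cite{HW}. These methods need codimension one and a boundary in special position; a knot in $\R^3$, for example, never lies on a convex surface. Here we treat arbitrary boundaries.

\begin{thmE}
Let $\X(x)=\lambda x+Ax+e$ on $\R^m$, where $m\geq3$, $\lambda\geq0$, $A$ is skew-symmetric and $e\in\R^m$.
\begin{itemize}
\item[(a)] Every rectifiable Jordan curve bounds an $\X$-pseudosoliton disc, possibly with branch points.
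\item[(b)] Every closed oriented submanifold $\Gamma$ of codimension two bounds a compactly supported integral current whose support is a smooth embedded $\X$-pseudosoliton, away from a closed set of dimension at most $m-8$ which is disjoint from $\Gamma$. If $m\leq7$ and $\Gamma$ is connected, then $\Gamma$ is the boundary of a smooth compact embedded oriented $\X$-pseudosoliton hypersurface.
\end{itemize}
\end{thmE}

There is no restriction on the size of the boundary or on the angular velocity.

In \S2 we show that one additional dimension removes the obstruction of \cite{HM}. For every $\X$, a $k$-dimensional submanifold $\Sigma$ is a pseudosoliton if and only if $\Sigma\times\R$ is minimal for the metric
$$
e^{2z/(k+1)}\big(g+(\d z-\X^\flat)^2\big).
$$
Translations in $z$ are homotheties and do not preserve area, which is why no Lagrangian descends to $M$. Call an integral current $\Sigma$ a \textit{minimising pseudosoliton} if $\Sigma\times\R$ is locally area-minimising. In \S3 we prove the following alternative.

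\begin{thmH}
Let $\Omega$ be a compact oriented manifold of dimension at least three with non-empty, strictly $\X$-mean convex boundary. Let $\Gamma$ be a closed oriented null-homologous submanifold of codimension two in its interior. Then $\Gamma$ bounds a minimising pseudosoliton, or $\Omega$ contains a non-zero minimising pseudosoliton without boundary.
\end{thmH}

In contrast to the gradient case, the second possibility cannot be omitted: every $\Gamma$ in a ball of dimension at most seven fails to bound for a suitable $\X$ (Proposition \ref{counter}). In \S4 we prove the analogue of the Douglas--Rad\'o theorem in any codimension, on manifolds with a suitable convex function (Theorem \ref{disc}). The euclidean case is deduced in \S5. Submanifolds of dimension at least three and codimension at least two are not covered.

Several of the tools have a history. The weight $e^z$ is that of Ilmanen's elliptic regularisation \cite{Il}. Cylinders in one more dimension and Perron's method are used in \cite{Ei}, and covering spaces were brought into Plateau's problem by Brakke \cite{Br}. The alternative in Theorem 3.4 resembles White's criterion for isoperimetric inequalities \cite{Wh}. The variational inequality in \S4 is modelled on Struwe's \cite{Str}, and degree theory for minimal discs goes back to Tomi and Tromba \cite{TT}.

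Metrics, vector fields and submanifolds are smooth unless stated otherwise, and ambient manifolds are connected. For currents, varifolds and sets of finite perimeter we refer to \cite{Si,Ma}.

\section{Solitons as minimal submanifolds}

\subsection{The lift}
Fix $k\geq1$, let $z$ be the coordinate on $\R$, and equip $M\times\R$ with the metrics
\begin{equation}\label{G}
\hat g=g+(\d z-\X^\flat)^2,\qquad G=e^{2z/(k+1)}\,\hat g .
\end{equation}
On $(k+1)$-dimensional submanifolds the volume element of $G$ is $e^z$ times that of $\hat g$. The horizontal lift of a vector field $\Y$ on $M$ is $\hat\Y=\Y+\langle\X,\Y\rangle\partial_z$.

\begin{theorem}\label{lift}
A $k$-dimensional submanifold $\Sigma\subset M$ is an $\X$-pseudosoliton if and only if $\Sigma\times\R$ is minimal in $(M\times\R,G)$.
\end{theorem}

\begin{proof}
The projection $(M\times\R,\hat g)\to(M,g)$ is a Riemannian submersion. Its fibres are the orbits of the unit Killing field $\partial_z$ and hence geodesics. Therefore the $\hat g$-mean curvature vector of $\Sigma\times\R$ is $\hat\H$. Since $\d z=(\d z-\X^\flat)+\X^\flat$, the $\hat g$-gradient of $z$ is $\partial_z+\hat\X$, and its normal part is the lift of $\X^\perp$. By the formula for a conformal change, the $G$-mean curvature vector is $e^{-2z/(k+1)}$ times the lift of $\H-\X^\perp$.
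\end{proof}

We also need a weak form. Let $\Sigma$ be a rectifiable $k$-varifold, and let $\Y$ and $\chi(z)$ have compact support. The first variation of the $G$-area of $\Sigma\times\R$ along $\chi\hat\Y$ is
$$
\int_\R\int_\Sigma e^z\big(\chi\dv_\Sigma\Y+\chi'\langle\X^\top,\Y\rangle+\chi\langle\X,\Y\rangle\big)\,\d z .
$$
After an integration by parts in $z$ this equals
\begin{equation}\label{firstvar}
\int_\R e^z\chi\,\d z\cdot\int_\Sigma\big(\dv_\Sigma\Y+\langle\X^\perp,\Y\rangle\big).
\end{equation}
We call $\Sigma$ \textit{stationary} in an open set if the second factor vanishes for all $\Y$ supported there.

\subsection{Convex functions}
For a $k$-plane $S\subset T_pM$ and a function $f$ put
$$
L_Sf=\tr_S\nabla^2f+\langle\X^\perp,\nabla f\rangle ,
$$
where $\perp$ refers to $S$. On a pseudosoliton we have $\Delta_\Sigma f=L_{T\Sigma}f$.

\begin{definition}
A function $f$ is \textit{$k$-convex} (for $\X$) if $\tr_S\nabla^2f+\langle\X,\nabla f\rangle>0$ for every $k$-plane $S$ on which $\d f$ vanishes.
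\end{definition}

\begin{lemma}\label{max}
{\rm (a)} If $f$ is $k$-convex on a compact set, then for large $a$ the function $F=e^{af}$ satisfies $L_SF\geq c>0$ for all $k$-planes over this set.

{\rm (b)} Let $\Sigma$ be stationary in an open set $U$ over which $L_SF>0$ for all $S$. If $\spt\Sigma\cap\{F\geq t\}$ is a compact subset of $U$, then $F\leq t$ on $\spt\Sigma\cap U$.
\end{lemma}

\begin{proof}
We have $L_Se^{af}=ae^{af}(L_Sf+a|\nabla^\top f|^2)$, and $L_Sf>0$ where $\nabla^\top f=0$. So (a) follows by compactness. For (b), let $\eta\geq0$ be smooth and non-decreasing and vanish exactly on $(-\infty,t]$. The field $\Y=\eta(F)\nabla F$ satisfies
\begin{equation}\label{test}
\dv_\Sigma\Y+\langle\X^\perp,\Y\rangle=\eta(F)\,L_{T\Sigma}F+\eta'(F)\,|\nabla^\top F|^2 ,
\end{equation}
which is non-negative, and positive where $F>t$. Its integral over $\Sigma$ is zero.
\end{proof}

\subsection{Minimising pseudosolitons}
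Let $M$ be oriented of dimension $n+1$, and take $k=n$ in \eqref{G}.

\begin{definition}
A \textit{minimising pseudosoliton} is an integral $n$-current $\Sigma$, compactly supported in the interior of $M$, such that every point of $M\times\R$ has a neighbourhood in which $\Sigma\times\R$ is area-minimising for $G$.
\end{definition}

Two facts about an area-minimising integral $d$-current in a Riemannian $(d+1)$-manifold will be used. Away from its boundary, its support is a smooth embedded minimal hypersurface outside a closed set of Hausdorff dimension at most $d-7$, which is empty if $d\leq6$ \cite[\S37]{Si}. If the boundary is a smooth submanifold with multiplicity one, then near each boundary point the support is a smooth embedded hypersurface, which either ends at the boundary or contains it in its interior. The second fact is the theorem of Hardt and Simon \cite{HaS}, in the Riemannian form of Steinbr\"uchel \cite{Ste}, combined with Schauder theory.

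\begin{proposition}\label{reg}
Let $\Sigma$ be a minimising pseudosoliton whose boundary is a closed oriented submanifold $\Gamma$, possibly empty. Then $\Sigma$ is stationary in $M\setminus\Gamma$. Its support is a smooth embedded $\X$-pseudosoliton outside a closed set of dimension at most $n-7$, which is disjoint from $\Gamma$ and is empty if $n\leq6$. Near each point of $\Gamma$ the support either has $\Gamma$ as its boundary or contains $\Gamma$ in its interior.
\end{proposition}

\begin{proof}
Apply the two facts to $\Sigma\times\R$, with $d=n+1$. The singular set is of the form $Z\times\R$, so $\dim Z+1\leq n-6$ unless $Z$ is empty. Now use Theorem \ref{lift} and \eqref{firstvar}.
\end{proof}

\section{Plateau's problem for hypersurfaces}

In this section $(\Omega,g)$ is compact and oriented, of dimension $n+1\geq3$. Its boundary is non-empty and \textit{strictly $\X$-mean convex}, that is,
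$$
\dv_{\partial\Omega}\nu+\langle\X,\nu\rangle>0
$$
for the outward unit normal $\nu$. Moreover, $\Gamma$ is a non-empty closed oriented $(n-1)$-dimensional submanifold of the interior, not necessarily connected, whose class in $H_{n-1}(\Omega;\Z)$ vanishes.

A minimiser with boundary $\Gamma\times\R$ need not be a cylinder. We shall order the competitors and select a largest one, which is then invariant under translations.

\subsection{The cyclic cover}
A homology class bounding $\Gamma$ is dual to an element of $H^1(\Omega\setminus\Gamma,\partial\Omega;\Z)$. As in the construction of Seifert hypersurfaces, we represent this element by a smooth map $\theta:\Omega\setminus\Gamma\to\R/2\pi\Z$ which vanishes near $\partial\Omega$ and equals $\arg x$ in a tubular neighbourhood $\Gamma\times\{x\in\R^2:|x|<r_0\}$. Here $r=|x|$ is the distance from $\Gamma$. Fix a regular value $t_0\in(0,2\pi)$. The closure $\Sigma_0$ of $\theta^{-1}(t_0)$ is an oriented hypersurface with boundary $\Gamma$. Put
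$$
\tilde\Omega=\{(p,\vartheta)\in(\Omega\setminus\Gamma)\times\R:\ \vartheta\equiv\theta(p)\bmod 2\pi\},\qquad \tau(p,\vartheta)=(p,\vartheta+2\pi),
$$
and lift $g$, $\X$ and $G$. Let $\rho$ be the distance from $\partial\Omega$. Choose $\delta>0$ such that on the collar $\{\rho\leq2\delta\}$ we have $\theta=0$ and the function $-\rho$ is smooth and $n$-convex. Let $C_j\subset\tilde\Omega\times\R$ be the set where $\rho<\delta$ and $\vartheta=2\pi j$.

We consider measurable subsets of $\tilde\Omega\times\R$ up to null sets. A set is \textit{bounded} if it lies in some $U_a=\{|\vartheta|<a,\ |z|<a\}$; it may come arbitrarily close to $\Gamma\times\R$. Let $P_a(E)$ be the $G$-perimeter of $E$ in the interior of $U_a$. If $E\triangle F$ is bounded, then $P_a(E)-P_a(F)$ is constant for large $a$, and we drop the index when comparing the two.

Call $E$ \textit{admissible} if $P_a(E)<\infty$ for all $a$, and $E$ contains $C_j$ for $j\leq0$ and misses $C_j$ for $j\geq1$. An admissible set $E$ is a \textit{subsolution} if $P(E)\leq P(F)$ for all admissible $F\subset E$ with $E\setminus F$ bounded. The inequality $P_a(E\cup F)+P_a(E\cap F)\leq P_a(E)+P_a(F)$ shows that a subsolution $E$ satisfies
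\begin{equation}\label{sub}
P(E\cup F)\leq P(F)\quad\text{whenever $F$ is admissible and $E\setminus F$ is bounded.}
\end{equation}

\subsection{The largest subsolution}

\begin{lemma}\label{perron}
There is a largest subsolution $E$. It satisfies $P(E)\leq P(F)$ for all admissible $F$ with $E\triangle F$ bounded. Moreover $E=\tilde E\times\R$ for a set $\tilde E\subset\tilde\Omega$, and $\tau^{-1}\tilde E\subset\tilde E$.
\end{lemma}

\begin{proof}
The smallest admissible set $E_0=\bigcup_{j\leq0}C_j$ is trivially a subsolution. Two applications of \eqref{sub} show that the union of two subsolutions is a subsolution. Hence there is an increasing sequence of subsolutions $E_i$ whose union $E$ contains every subsolution up to a null set.

For almost every $a$ the boundary of $U_a$ has finite area. Comparison of $E_i$ with $(E_i\setminus U_a)\cup E_0$ gives
\begin{equation}\label{perbound}
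P_a(E_i)\leq\operatorname{area}(\partial U_a)+P_{a+1}(E_0).
\end{equation}
So $E$ is admissible. If $F\subset E$ is admissible and $E\setminus F$ is bounded, then $P(E_i\cup F)\leq P(F)$ by \eqref{sub}. Lower semicontinuity gives $P(E)\leq P(F)$. Thus $E$ is the largest subsolution.

Fix $a$, and let $E'$ minimise $P_{a+1}$ among the admissible sets between $E$ and $E\cup U_a$. If $F\subset E'$ is admissible and $E'\setminus F$ is bounded, then $E\cup F$ is one of these sets, so that $P(E')\leq P(E\cup F)\leq P(F)$. Hence $E'$ is a subsolution and $E'=E$. Since $a$ was arbitrary, every admissible $F$ with $E\triangle F$ bounded satisfies
$$
P(E)\leq P(E\cup F)\leq P(F).
$$

A translation in $z$ multiplies all perimeters by the same constant and therefore permutes the subsolutions. It follows that $E=\tilde E\times\R$. Finally, let $F\subset E\cup\tau^{-1}E$ be admissible with bounded difference. The set $\tau F\cap E$ is admissible, so $P(\tau^{-1}E)\leq P(F\cap\tau^{-1}E)$, and hence $P(F\cup\tau^{-1}E)\leq P(F)$. Applying \eqref{sub} to the admissible set $F\cup\tau^{-1}E$, we find that $E\cup\tau^{-1}E$ is a subsolution. Thus $\tau^{-1}E\subset E$.
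\end{proof}

We write $\partial\tilde E$ for the support of the perimeter measure of $\tilde E$.

\begin{lemma}\label{collar}
The set $\partial\tilde E$ does not meet $\{\rho<2\delta\}$.
\end{lemma}

\begin{proof}
Let $F=e^{-a\rho}$ be as in Lemma \ref{max}(a), and let $\Y=\eta(F)\nabla F$ be as in \eqref{test}, with $\eta(F)>0$ exactly where $\rho<2\delta$. Restrict $\Y$ to one lift of the collar and cut it off in $\{\rho<\delta/2\}$, where $\tilde E$ has no boundary. For $\chi\geq0$ the forward flow of $-\chi\hat\Y$ does not decrease $\rho$, so it maps $E$ to admissible sets. The first variation in this direction is therefore non-negative. By \eqref{firstvar} and \eqref{test} this is only possible if $\tilde E$ has no perimeter in the lifted collar.
\end{proof}

In particular $E$ minimises perimeter near each point of its boundary, and $\partial\tilde E$ is stationary in $\tilde\Omega$.

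\subsection{Bounding the number of sheets}

\begin{lemma}\label{sheets}
If $\Omega$ contains no non-zero minimising pseudosoliton without boundary, then $\{\vartheta<-a\}\subset\tilde E\subset\{\vartheta<a\}$ for some $a$.
\end{lemma}

\begin{proof}
We prove the second inclusion. The first follows in the same way, with $\tilde E$ replaced by its complement and $\vartheta$ by $-\vartheta$.

The sets $\tau^{-j}\tilde E$ decrease to a $\tau$-invariant set $\tilde A$. This is the preimage of a set $A\subset\Omega\setminus\Gamma$, which misses $\{\rho<2\delta\}$ by Lemma \ref{collar}. The sets $\tau^{-j}E$ obey uniform perimeter bounds as in \eqref{perbound}, and they minimise perimeter under bounded changes in $\{\rho>\delta\}$. Their limit $\tilde A\times\R$ has the same property. Indeed, the usual argument of cutting and pasting along $\partial U_b$, for almost every $b$, applies because $|\nabla\vartheta|$ is integrable near $\Gamma$.

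Since $\mathcal H^n(\Gamma)=0$, the set $A$ has finite perimeter in $\Omega$. Let $A'\subset\Omega\times\R$ differ from $A\times\R$ in a compact subset of $\{\rho>\delta\}$, and let $\epsilon$ be the resulting change of perimeter. Make the same change to $\tilde A\times\R$ in $\{t_0<\vartheta<t_0+2\pi N\}$. This changes the perimeter by $N\epsilon+O(1)$, so $\epsilon\geq0$. Thus the boundary of $A$ is a minimising pseudosoliton. By hypothesis it is zero, and so $A$ is a null set.

A perimeter minimiser fills a definite fraction of every small ball centred on its boundary. Since $\tau^{-j}\tilde E\to\emptyset$ in measure, $\tau^{-j}\tilde E$ misses any given compact subset of $\tilde\Omega$ for large $j$. Hence for each $r_1>0$ there is $\vartheta_0$ such that
\begin{equation}\label{thin}
\tilde E\cup\partial\tilde E\ \text{ does not meet }\ \{\vartheta\geq\vartheta_0,\ r\geq r_1/2\}.
\end{equation}

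It remains to treat the tube around $\Gamma$. Along $\Gamma$, the gradient of $r^2$ vanishes and its Hessian has trace at least $2$ on every hyperplane. So $L_Sr^2\geq1$ near $\Gamma$. We can therefore choose first $K$ and then $r_1<1/K$ such that, for every unit vector $e\in\R^2$, the function $\ell=x\cdot e+Kr^2$ satisfies $L_S\ell>0$ on $\{r\leq r_1\}$. Take $\vartheta_0$ from \eqref{thin}, and let $\vartheta_1\geq\vartheta_0+\pi$. On the sheet $W=\{r<r_1,\ |\vartheta-\vartheta_1|<\pi\}$ consider
$$
\ell=r\cos(\vartheta-\vartheta_1)+Kr^2 .
$$
This function is negative for $\vartheta=\vartheta_1\pm\pi$ and tends to zero with $r$. Together with \eqref{thin}, this shows that $\partial\tilde E\cap W\cap\{\ell\geq t\}$ is compact for each $t>0$. By Lemma \ref{max}(b) we have $\ell\leq0$ on $\partial\tilde E\cap W$, so $\partial\tilde E$ misses $W\cap\{\vartheta=\vartheta_1\}$. As $\vartheta_1$ was arbitrary, \eqref{thin} now shows that $\tilde E$ misses $\{\vartheta>\vartheta_0+\pi\}$.
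\end{proof}

\begin{theorem}\label{hyp}
At least one of the following holds.
\begin{itemize}
\item[(i)] There is a minimising pseudosoliton $\Sigma$ in $\Omega$ with $\partial\Sigma=\Gamma$.
\item[(ii)] There is a non-zero minimising pseudosoliton $\Sigma$ in $\Omega$ with $\partial\Sigma=0$.
\end{itemize}
In either case $\Sigma$ has the regularity stated in Proposition \ref{reg}.
\end{theorem}

\begin{proof}
Suppose that (ii) fails. For a bounded integer-valued function $\psi$ of locally bounded variation on $\Omega\times\R$, put
$$
E_\psi=\{\vartheta<t_0+2\pi\psi\},\qquad T_\psi=\Sigma_0\times\R+\partial\big(\psi\,[\Omega\times\R]\big).
$$
We use only functions which vanish on $\{\rho<\delta\}$, and we orient $\Sigma_0$ as the boundary of $\{\vartheta<t_0\}$. Over a small ball disjoint from $\Gamma\times\R$, the sheets of $E_\psi$ are the superlevel sets of an integer-valued function whose boundary, as a current, is $T_\psi$. The set $\Gamma\times\R$ carries no mass. So by the coarea formula, the mass of $T_\psi$ in an open set equals the perimeter of $E_\psi$ above it.

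By Lemmas \ref{perron}, \ref{collar} and \ref{sheets} we have $E=E_\phi$, where $\phi$ is bounded, of bounded variation, independent of $z$ and zero on $\{\rho<2\delta\}$. Hence $T_\phi=\Sigma\times\R$ for an integral current $\Sigma$ with $\partial\Sigma=\Gamma$. A competitor for $T_\phi$ in a small ball in $\{\rho>\delta\}$ has the form $T_{\phi+\eta}$, where $\eta$ is integer-valued, of bounded variation and compactly supported. The truncations of $\eta$ converge to $\eta$ in the $BV$ norm, so we may assume that $\eta$ is bounded. Then $E_{\phi+\eta}$ is admissible and differs from $E$ by a bounded set. By Lemma \ref{perron} the competitor has no less mass than $T_\phi$.
\end{proof}

\begin{corollary}\label{convexhyp}
If $\Omega$ carries an $n$-convex function, then {\rm(i)} holds. If in addition $n\leq6$ and $\Gamma$ is connected, then $\Gamma$ is the boundary of a smooth compact embedded oriented $\X$-pseudosoliton.
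\end{corollary}

\begin{proof}
Lemma \ref{max} excludes non-zero stationary varifolds with compact support, and in particular (ii). If $n\leq6$, the support of $\Sigma$ is a smooth compact hypersurface. By the same lemma, each of its components has non-empty boundary. If $\Gamma$ is connected, there is thus a single component, with boundary $\Gamma$, and the constancy theorem shows that its multiplicity is one.
\end{proof}

\subsection{Boundaries which span nothing}

\begin{proposition}\label{counter}
Let $\Omega$ be the unit ball in $\R^{n+1}$, $2\leq n\leq6$, and let $\Gamma$ be as above. There is a vector field $\X$, compactly supported in the interior, such that $\Gamma$ bounds neither a minimising pseudosoliton nor a smooth compact embedded oriented pseudosoliton.
\end{proposition}

\begin{proof}
Choose a solid torus $V=\{(s,y)\in\R/\Z\times\R^n:|y|\leq2\}$ in the interior of $\Omega\setminus\Gamma$ whose core has linking number one with $\Gamma$. On $\{|y|<1\}$ consider the multivalued function
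$$
w=s-\exp\big(1/(1-|y|^2)\big),
$$
whose level sets form a Reeb foliation. The unit normal $N=\nabla w/|\nabla w|$ extends smoothly to $\{|y|\leq1\}$. Let $\X=\Lambda N$ there, with $\Lambda>\sup|\dv N|$, and extend $\X$ with compact support. Then $w$ is $n$-convex.

Suppose that $\Sigma$ spans $\Gamma$ in one of the two senses. In $V$ its support is a smooth two-sided hypersurface, which meets the core. After shrinking $V$ slightly we may assume that it is transverse to $\partial V$. A loop in $\spt\Sigma\cap V$ can be pushed off $\spt\Sigma$. Its linking number with $\Gamma$ therefore vanishes, and it is contractible in $V$. Hence $s$ lifts to a continuous real function on the compact manifold $\spt\Sigma\cap V$, and $w$ attains a maximum on $\spt\Sigma\cap\{|y|<1\}$. At this point $n$-convexity gives $\Delta_\Sigma w>0$, a contradiction.
\end{proof}

\section{Plateau's problem for discs}

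\subsection{Conformal discs}
In higher codimension the competitors cannot be ordered, and we use a fixed point index instead. Let $D$ be the open unit disc, with coordinate $\zeta=re^{it}$, and let $u_1,u_2$ denote the cartesian derivatives of a map $u:D\to M$. Consider the system
\begin{equation}\label{weyl}
\tr\nabla\d u=\tfrac12|\d u|^2\,\X-\sum_{i=1}^2\langle\X,u_i\rangle\,u_i .
\end{equation}
This is the harmonic map equation of a Weyl connection, cf.~\cite{Ko}. In coordinates it reads $\Delta u=Q(u)(\d u,\d u)$, with $Q(u)$ quadratic. If $u$ is weakly conformal, the right-hand side of \eqref{weyl} is $\frac12|\d u|^2\X^\perp$, so that \eqref{weyl} becomes \eqref{soli} wherever $\d u\neq0$.

\begin{definition}
An \textit{$\X$-pseudosoliton disc} bounded by a Jordan curve $\Gamma$ is a weakly conformal solution $u\in C^\infty(D)\cap C^0(\bar D)$ of \eqref{weyl} which has finite energy and maps $\partial D$ homeomorphically onto $\Gamma$.
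\end{definition}

The Hopf differential $\phi=\langle u_\zeta,u_\zeta\rangle$ of a solution need not be holomorphic. However, \eqref{weyl} can be written as
$$
2\nabla_{\bar\zeta}u_\zeta=\langle u_\zeta,u_{\bar\zeta}\rangle\X-\langle\X,u_\zeta\rangle u_{\bar\zeta}-\langle\X,u_{\bar\zeta}\rangle u_\zeta ,
$$
and the product with $u_\zeta$ gives
\begin{equation}\label{hopf}
\phi_{\bar\zeta}=-\langle\X,u_{\bar\zeta}\rangle\,\phi .
\end{equation}

\subsection{A fixed point problem}
Let $B\subset\R^m$ be the closed unit ball. A \textit{datum} $(g,\X,\gamma)$ consists of a metric and a vector field on $B$ for which $|x|^2$ is $2$-convex, and a smooth embedding $\gamma$ of $\R/2\pi\Z$ into the interior of $B$.

We identify functions $v$ on $\partial D$ with their harmonic extensions. Let $\Pi$ be the $L^2(\partial D)$-orthogonal projection onto the span of $1$, $\cos t$ and $\sin t$. The form
$$
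q(v,v')=\int_D\nabla v\cdot\nabla v'+\int_{\partial D}\Pi v\,\Pi v'
$$
is coercive on $H^{1/2}(\partial D)$. Let $\mathcal K$ be the closed convex set of all $v\in H^{1/2}(\partial D)$ for which $\xi(t)=t+v(t)$ is non-decreasing. By the projection theorem in Hilbert space, for each $b\in H^{-1/2}(\partial D)$ there is a unique $v=R(b)\in\mathcal K$ with
\begin{equation}\label{VI}
q(v,v'-v)+\int_{\partial D}b\,(v'-v)\geq0\qquad\text{for all }v'\in\mathcal K .
\end{equation}
The map $R:H^{-1/2}\to H^{1/2}$ is Lipschitz, and $R(0)=0$. Since $q$ and $\mathcal K$ are invariant under the shifts $v\mapsto v(\cdot+h)$, the map $R$ commutes with them. Taking difference quotients, we obtain
\begin{equation}\label{R}
\|R(b)\|_{H^{3/2}}\leq C\|b\|_{H^{1/2}} .
\end{equation}

Fix a smooth function $\chi(r)$ which vanishes near $r=0$ and equals one near $r=1$. To a harmonic function $v\in W^{1,4}(D)$ and a map $w\in W^{1,4}_0(D,\R^m)$ we associate
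$$
u=\chi\,\gamma(t+v)+w .
$$
On the open set of pairs $(v,w)$ with $\max|u|<1$, define $\Psi(v,w)=(R(b),\tilde w)$ by
\begin{equation}\label{Psi}
\begin{gathered}
\Delta\tilde w=Q(u)(\d u,\d u)-\Delta\big(\chi\,\gamma(t+v)\big),\qquad\tilde w|_{\partial D}=0,\\
b=\frac{\langle\gamma'(\xi),\tilde w_r\rangle}{|\gamma'(\xi)|^2}\quad\text{on }\partial D .
\end{gathered}
\end{equation}
In the last line the metric is evaluated at $\gamma(\xi)$. Since $t+v$ is locally harmonic, no second derivatives of $v$ occur on the right-hand side of the equation for $\tilde w$. The $L^2$-estimate for the Laplacian, the trace theorem and \eqref{R} give
\begin{equation}\label{est}
\begin{aligned}
\|\tilde w\|_{W^{2,2}}&\leq C\big(1+\|\nabla v\|_{L^4}^2+\|\nabla w\|_{L^4}^2\big),\\
\|R(b)\|_{W^{2,2}}&\leq C\big(\|\tilde w\|_{W^{2,2}}+\|\nabla v\|_{L^4}\|\nabla\tilde w\|_{L^4}\big).
\end{aligned}
\end{equation}
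So $\Psi$ maps bounded sets to relatively compact subsets of $W^{1,4}$. It is continuous with values in $W^{1,2}$, and hence in $W^{1,4}$, also with respect to the datum.

\begin{lemma}\label{fixed}
If $(v,w)$ is a fixed point of $\Psi$, then $u\in W^{2,2}(D)$ is a weakly conformal solution of \eqref{weyl}, its boundary values are $\gamma\circ\xi$ with $\xi$ non-decreasing, and $\Pi v=0$.
\end{lemma}

\begin{proof}
Only conformality and $\Pi v=0$ remain to be shown. On $\partial D$ we have $u_r=\gamma'(\xi)v_r+w_r$, so \eqref{VI} says that
$$
\int_{\partial D}\Big(\frac{\langle\gamma'(\xi),u_r\rangle}{|\gamma'(\xi)|^2}+\Pi v\Big)(v'-v)\geq0\qquad\text{for all }v'\in\mathcal K .
$$
For a smooth periodic function $\sigma$ and small $\epsilon$ of either sign, we may take $v'(t)=\xi(t+\epsilon\sigma(t))-t$. Since $v\in H^1(\partial D)$, we can differentiate at $\epsilon=0$, and we find
$$
\langle u_t,u_r\rangle=-|\gamma'(\xi)|^2\,\xi'\,\Pi v\qquad\text{a.e. on }\partial D .
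$$
Choose $h\in W^{1,4}(D,\mathbb C)$ with $h_{\bar\zeta}=\langle\X,u_{\bar\zeta}\rangle$ and with real boundary values. Such a function is obtained from the Cauchy transform by adding a holomorphic function. By \eqref{hopf}, the function $\Phi=4\zeta^2e^h\phi$ is holomorphic. It lies in $W^{1,p}(D)$ for $p<2$, and on $\partial D$
$$
\im\Phi=-2e^h\langle u_t,u_r\rangle=2e^h|\gamma'(\xi)|^2\,\xi'\,\Pi v .
$$
As $\Phi$ vanishes to second order at the origin, $\im\Phi$ is orthogonal to $1$, $\cos t$ and $\sin t$. Hence
$$
\int_{\partial D}e^h|\gamma'(\xi)|^2\,\xi'\,(\Pi v)^2=0 .
$$
Now $\xi'\geq0$ is positive on a set of positive measure, and $\Pi v$ has at most two zeros unless it vanishes identically. So $\Pi v=0$. Then $\im\Phi=0$, hence $\Phi$ is constant, and $\phi=0$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{compact}
Consider a family of data in which $(g,\X)$ ranges over a $C^\infty$-compact set of pairs for which $|x|^2$ is $2$-convex. Suppose that the curves $\gamma$ have uniformly bounded speed, and that their $C^0$-closure consists of injective curves in the interior of $B$.
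\begin{itemize}
\item[(a)] The maps $u$ and $\xi$ belonging to the fixed points are equicontinuous. The maps $u$ have bounded energy and satisfy $|u|\leq\max|\gamma|$.
\item[(b)] If the curves range over a $C^\infty$-compact set of embeddings, the fixed points are bounded in $W^{2,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{max}(a) there are $a$ and $c>0$, uniform in the family, such that $F=e^{a|x|^2}$ satisfies $L_SF\geq c$. Lemma \ref{fixed} then gives $\Delta(F\circ u)\geq\frac c2|\d u|^2$. So $|u|\leq\max|\gamma|$. Integrating over a set $D'=D\cap B_\rho(\zeta_0)$ and using conformality, we obtain
\begin{equation}\label{iso}
\operatorname{area}(u|_{D'})\leq C\operatorname{length}(u|_{\partial D'}).
\end{equation}
For $D'=D$ this bounds the energy, because $\xi$ is monotone.

By the Courant--Lebesgue lemma, for $\zeta_0\in\bar D$ and small $\epsilon$ there is $\rho\in(\epsilon,\sqrt\epsilon)$ such that the image of $D\cap\partial B_\rho(\zeta_0)$ has length at most $C|\log\epsilon|^{-1/2}$. If $\zeta_0\in\partial D$, the increase of $\xi$ along $\partial D\cap B_\rho(\zeta_0)$ is therefore uniformly close to $0$ or to $2\pi$. Suppose that the second case occurs for a sequence $\epsilon\to0$. The functions $v$ have mean zero and oscillation at most $2\pi$. So a subsequence converges in $L^1$ to a function of the form $\mathrm{const}-t$ on an interval of length $2\pi$. The first Fourier coefficient of this function is not zero, which contradicts $\Pi v=0$. Thus the functions $\xi$ are equicontinuous.

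It follows that, for every $\zeta_0\in\bar D$ and $\rho$ as above, the length of $u|_{\partial D'}$ tends to zero uniformly with $\epsilon$. By \eqref{iso} so does the area of $u|_{D'}$. The surfaces have uniformly bounded mean curvature. By the monotonicity formula \cite[\S17]{Si}, if $u(D')$ contains a regular point at distance at least $d$ from $u(\partial D')$, with $d$ small, then its area is at least $c'd^2$. Hence the oscillation of $u$ on $D'$ tends to zero uniformly. This proves (a).

In the situation of (b), the functions $v$ and $w$ range over relatively compact subsets of $C^0(\bar D)$ by (a). Given $\epsilon>0$, approximate these sets within $\epsilon$ by finitely many smooth functions. The Gagliardo--Nirenberg inequality $\|\nabla y\|_{L^4}^2\leq C\|y\|_{L^\infty}\|y\|_{W^{2,2}}$, applied to the differences, yields
$$
\|\nabla v\|_{L^4}^2+\|\nabla w\|_{L^4}^2\leq C\epsilon\big(\|v\|_{W^{2,2}}+\|w\|_{W^{2,2}}\big)+C_\epsilon .
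$$
Insert this in \eqref{est}, with $\tilde w=w$ and $R(b)=v$, and choose $\epsilon$ small.
\end{proof}

\subsection{The index}
By Lemma \ref{compact}, the fixed points along a path of data form a compact subset of the domain of $\Psi$. So the Leray--Schauder fixed point index of $\Psi$ is defined, and it is constant along such paths \cite{GD}.

\begin{lemma}\label{index}
For every datum the index of $\Psi$ is one.
\end{lemma}

\begin{proof}
Let $g_0$ be the euclidean metric and $g_s=(1-s)g+sg_0$. For large $\Lambda$ the function $|x|^2$ is $2$-convex along the three consecutive paths
$$
(g,\X+s\Lambda x),\qquad(g_s,(1-s)\X+\Lambda x),\qquad(g_0,(1-s)\Lambda x),\qquad0\leq s\leq1 .
$$
For the middle path this holds near the origin because the Hessian is positive definite there, and elsewhere because $\Lambda$ is large. So we may assume that $g=g_0$ and $\X=0$, that is, $Q=0$.

Next, regard $\gamma$ as a curve in $\R^m\times\mathbb C$. The two new components of $\tilde w$ vanish, so by the reduction property the index does not change. The embeddings $((1-s)\gamma(t),\frac s2e^{it})$ deform $\gamma$ into a round circle, and it suffices to treat this circle.

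A fixed point for the circle is a conformal harmonic map into $\mathbb C$ whose boundary values have degree one. Hence $2u=e^{ic}(\zeta-\alpha)/(1-\bar\alpha\zeta)$ with $|\alpha|<1$, and
$$
v=c+2\im\sum_{k\geq1}\frac{(\bar\alpha e^{it})^k}{k},
$$
for a suitable choice of $c$ modulo $2\pi$. The condition $\Pi v=0$ forces $v=0$. Since $Q=0$, both $\tilde w=\tilde w(v)$ and $b=b(v)$ depend on $v$ alone, and $b(0)=0$. Thus $(0,\tilde w(0))$ is the only fixed point.

We claim that for $0\leq s\leq1$ the equation $v=R(s\,b(v))$ has no non-zero solution with $\|v\|_{L^\infty}$ small. By \eqref{Psi} we have $v_r+b=\langle ie^{i\xi},y_r\rangle$, where $y$ is the harmonic extension of $e^{i\xi}$. Put $d=v(t)-v(t-\sigma)$. Douglas' formula for the Dirichlet integral gives
$$
\int_{\partial D}(v_r+b)\,v=\frac1{2\pi}\iint\frac{d\,\sin(\sigma+d)}{2-2\cos\sigma}\,\d t\,\d\sigma,\qquad
\int_{\partial D}v_r\,v=\frac1{2\pi}\iint\frac{d^2}{2-2\cos\sigma}\,\d t\,\d\sigma .
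$$
Expand $d\sin(\sigma+d)=d\sin\sigma+d^2\cos\sigma+O(|d|^3)$. The first term integrates to zero in $t$. Writing $\bar v$ for the mean of $v$, we get
$$
\int_{\partial D}b\,v=-\int_{\partial D}(v-\bar v)^2+O\big(\|v\|_{L^\infty}\,q(v,v)\big).
$$
Fourier expansion shows that $q(v,v)\geq2\int_{\partial D}(v-\bar v)^2$. Taking $v'=0$ in \eqref{VI}, we conclude that
$$
0\geq q(v,v)+s\int_{\partial D}b\,v\geq\big(\tfrac12-C\|v\|_{L^\infty}\big)\,q(v,v),
$$
which proves the claim. Near its fixed point, $\Psi$ can therefore be deformed to $(v,w)\mapsto(0,\tilde w(v))$, and then to a constant map, without creating other fixed points. So its index is one.
\end{proof}

\begin{theorem}\label{disc}
Let $(M,g)$ be a Riemannian manifold of dimension $m\geq3$ and let $\X$ be a vector field on $M$. Suppose that there is a proper $2$-convex function $f:M\to[0,\infty)$ whose only critical point is a non-degenerate minimum. Then every rectifiable Jordan curve $\Gamma\subset M$ bounds an $\X$-pseudosoliton disc.
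\end{theorem}

\begin{proof}
By the Morse lemma and the gradient flow, a large sublevel set of $f$ can be identified with $B$ in such a way that $f$ becomes an increasing affine function of $|x|^2$. Let $\gamma$ be an injective Lipschitz parametrisation of $\Gamma$. Mollify $\gamma$ and use the $C^1$-density of embedded curves in dimension $m\geq3$. This gives smooth embeddings $\gamma_j$ of uniformly bounded speed which converge uniformly to $\gamma$.

By Lemmas \ref{index} and \ref{fixed} there are corresponding solutions $u_j$ with boundary values $\gamma_j\circ\xi_j$. By Lemma \ref{compact}(a), a subsequence of $(u_j,\xi_j)$ converges uniformly to a pair $(u,\xi)$, and $u$ has finite energy.

We use three standard facts about continuous $W^{1,2}$-solutions of systems $\Delta u=Q(u)(\d u,\d u)$ in two variables, see \cite{DHT}. They are smooth in the interior, with estimates that depend only on the modulus of continuity. They are $C^1$ up to a boundary arc on which their boundary values are smooth. Unless they are constant, the zeros of $\d u$ are isolated.

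By the first fact, $u$ is a smooth weakly conformal solution of \eqref{weyl}. Its boundary values are $\gamma\circ\xi$, where $\xi$ is continuous, non-decreasing and of degree one. Suppose that $\xi$ is constant on an arc. By the second fact and conformality, $\d u$ vanishes on this arc. Hence $u$ extends across it by a constant, as a $C^1$-solution. By the third fact $u$ is constant, which is absurd. So $u$ maps $\partial D$ homeomorphically onto $\Gamma$.
\end{proof}

\section{The euclidean case}

\begin{theorem}\label{euclid}
Let $\X(x)=\lambda x+Ax+e$ on $\R^m$, where $m\geq3$, $\lambda\geq0$ and $A$ is skew-symmetric. Then every rectifiable Jordan curve bounds an $\X$-pseudosoliton disc. Every closed oriented submanifold $\Gamma$ of codimension two bounds a minimising pseudosoliton, with the regularity of Proposition \ref{reg}. If $m\leq7$ and $\Gamma$ is connected, this is a smooth compact embedded oriented hypersurface with boundary $\Gamma$.
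\end{theorem}

\begin{proof}
We exhibit a proper function $f$ which has a single critical point, a non-degenerate minimum, and which is $k$-convex for all $k\geq2$.

If $\X$ has a zero, which is always the case for $\lambda>0$, move it to the origin and take $f=|x|^2$. Then $\nabla^2f>0$ and $\langle\X,\nabla f\rangle=2\lambda|x|^2\geq0$.

Otherwise $\lambda=0$, and after a translation $Ae=0$. Choose orthonormal coordinates $x=(x',x_m)$ with $e$ along the last axis, and put
$$
f=|x'|^2+\frac{\sqrt{1+x_m^2}}{1+|e|}.
$$
Then $\nabla^2f>0$. Every plane of dimension $k\geq2$ contains a line orthogonal to $e$, so $\tr_S\nabla^2f\geq2$. Since $A$ annihilates $e$ and preserves $|x'|^2$, we have $|\langle\X,\nabla f\rangle|<1$.

The first assertion now follows from Theorem \ref{disc}. A large sublevel set of $f$ is a ball with strictly $\X$-mean convex boundary, and $\Gamma$ is null-homologous in it. The remaining assertions follow from Corollary \ref{convexhyp}.
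\end{proof}

\begin{remark}
For $\lambda=0$ the theorem covers all Killing fields. Thus a Jordan curve which is moved by any one-parameter group of rigid motions carries along a disc that moves by mean curvature without changing its shape. The same holds on a Hadamard manifold for every Killing field with a zero, since the squared distance from the zero is strictly convex and invariant. For $\lambda<0$ there is no convex function on all of $\R^m$, because a round sphere is a closed solution.
\end{remark}

\end{document}
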